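\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}

\title{\bf\Large A short proof of the product version of the Hilton--Milner
theorem for unequal uniformities and large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl and Wang conjectured that Hilton--Milner-type pairs maximize $|\F||\G|$
among non-trivial cross-intersecting families $\F\subset\binom{[n]}{k}$ and
$\G\subset\binom{[n]}{\ell}$. For $3\le\ell<k$, Bu, Feng, Huang, Lu and Wang
showed that this can fail when $n$ is close to $2k$, but that these pairs are
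the only maximizers when $n>100\ell k^2$. We give a short, self-contained proof
of the latter theorem, valid already for $n\ge 20k\ell$. It uses a standard
bound in terms of covering numbers, one linear estimate at a single element,
and the AM--GM inequality. It needs no shifting, no Kruskal--Katona theorem and
no classification of $2$-cover graphs. We also give a short verification of the
counterexample.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\ldots,n\}$ and $[2,n]=[n]\setminus\{1\}$, and let
$\binom{S}{k}$ be the collection of $k$-subsets of a set $S$. A family is
\emph{intersecting} if no two of its members are disjoint. It is
\emph{non-trivial} if every element of $[n]$ is avoided by some member. The
following two theorems are the starting point of the subject.

\begin{theorem}[Erd\H{o}s--Ko--Rado \cite{EKR}]
If $n\ge 2k$ and $\F\subset\binom{[n]}{k}$ is intersecting, then
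$|\F|\le\binom{n-1}{k-1}$.
\end{theorem}

\begin{theorem}[Hilton--Milner \cite{HM}]
If $n>2k\ge4$ and $\F\subset\binom{[n]}{k}$ is intersecting and non-trivial,
then $|\F|\le h(n,k)\coloneqq\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$.
\end{theorem}

Both have product versions. Call $\F$ and $\G$ \emph{cross-intersecting} if each
member of $\F$ meets each member of $\G$. For such families
$\F\subset\binom{[n]}{k}$ and $\G\subset\binom{[n]}{\ell}$ with
$n\ge2k\ge2\ell$, the work of Pyber \cite{P} and of Matsumoto and Tokushige
\cite{MT} gives $|\F||\G|\le\binom{n-1}{k-1}\binom{n-1}{\ell-1}$. If $k=\ell$,
$n>2k$ and both families are non-trivial, the bound drops to $h(n,k)^2$. This is
due to Frankl and Wang \cite{FW23,FW26} for $k\ge8$, to Frankl \cite{F3} for
$k=3$, and to Huang \cite{H} for all $k\ge3$.

For general $k$ and $\ell$, take $X\in\binom{[2,n]}{k}$ and
$Y\in\binom{[2,n]}{\ell}$ with $X\cap Y\ne\emptyset$, and put
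\begin{align*}
\HH_k(X,Y)&\coloneqq\{X\}\cup
 \bigl\{F\in\tbinom{[n]}{k}:1\in F,\ F\cap Y\ne\emptyset\bigr\},\\
\HH_\ell(Y,X)&\coloneqq\{Y\}\cup
 \bigl\{G\in\tbinom{[n]}{\ell}:1\in G,\ G\cap X\ne\emptyset\bigr\}.
\end{align*}
For $k,\ell\ge2$ these families are cross-intersecting and non-trivial, and
their sizes are
\[
M_k\coloneqq\binom{n-1}{k-1}-\binom{n-\ell-1}{k-1}+1,\qquad
M_\ell\coloneqq\binom{n-1}{\ell-1}-\binom{n-k-1}{\ell-1}+1.
\]

\begin{conjecture}[Frankl--Wang \cite{FW26}]\label{conj}
If $n\ge2k>2\ell\ge4$, then $|\F||\G|\le M_kM_\ell$ for all non-trivial
cross-intersecting families $\F\subset\binom{[n]}{k}$ and
$\G\subset\binom{[n]}{\ell}$.
\end{conjecture}

Counterexamples were found by Huang \cite{H} and by Bu, Feng, Huang, Lu and Wang
\cite{Bu}. The latter authors disproved the conjecture in a linear range of $n$.
They also proved it, together with the case of equality, for $3\le\ell<k$ and
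$n>100\ell k^2$. Their proof passes to a maximal pair, classifies the possible
pairs of $2$-cover graphs, and counts the minimal covers of every larger size.

Later, Wu and Zhang \cite{WZ} determined the maximum product and all extremal
pairs whenever $n\ge2k\ge2\ell\ge6$ and $n>k+\ell$. Their proof uses shifting,
the Kruskal--Katona theorem, a new comparison theorem for restricted
lexicographic segments, and a classification due to F\"uredi \cite{Fu}. Their
theorem settles every case considered here, so our contribution is the proof and
not the statement.

Our main result is a short proof of the large-$n$ theorem of \cite{Bu}, under
the weaker hypothesis $n\ge20k\ell$. This is Theorem~\ref{thm:main} in
Section~\ref{sec:large}. So that both results of \cite{Bu} are covered,
Section~\ref{sec:counter} verifies their counterexample. The two sections are
independent, and neither relies on any of the results quoted above.

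Several ingredients have earlier sources. Lemma~\ref{lem:cover} is the standard
branching argument; see Cao, Lu, Lv and Wang \cite{CLLW} for the use of covering
numbers in product problems. Weighing the members through a popular element
against those avoiding it is the idea behind the degree and diversity theorems
of \cite{F87,KZ,FK}. A product bound is deduced from a sum bound in
\cite{FW26,H}. The sets $A$ and $B$ in Lemma~\ref{lem:linear} are the
neighborhoods of an element in the $2$-cover graphs of \cite{Bu}, and once
$|A|=k$ and $|B|=\ell$ we identify the families as is done there. The
simplification comes from the estimates of Lemma~\ref{lem:linear}. They are
linear in $|A|$ and $|B|$ and exact for the extremal pairs, so adding them
replaces the case analysis.

Throughout, we write $N_k\coloneqq\binom{n-2}{k-2}$ and
$N_\ell\coloneqq\binom{n-2}{\ell-2}$. Exactly $M_k-1$ of the $k$-sets contain a
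given element and meet a given $\ell$-set avoiding that element. By Pascal's
identity,
\begin{equation}\label{eq:pascal}
M_k=1+\sum_{i=0}^{\ell-1}\binom{n-2-i}{k-2}.
\end{equation}

\section{Conjecture \ref{conj} fails in a linear range}\label{sec:counter}

\subsection{The two-center construction}\label{sec:construction}

The following pair is taken from \cite{Bu}. Let $3\le\ell<k$ and $n>2k$, and fix
disjoint $k$-sets $U,V\subset[n]$ with $1\in U$ and $2\in V$. Let $\F$ consist
of $U$, $V$ and all $k$-sets containing $\{1,2\}$. Let $\G$ consist of all
$\ell$-sets that meet each of $U$, $V$ and $\{1,2\}$.

These families are cross-intersecting by definition. They are non-trivial
because each has two disjoint members. For $\F$ take $U$ and $V$. For $\G$ take
$\{1\}\cup V'$ and $\{2\}\cup U'$, where $V'\subset V\setminus\{2\}$ and
$U'\subset U\setminus\{1\}$ have size $\ell-1$.

An $\ell$-set containing $1$ lies in $\G$ exactly when it meets $V$, and one
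containing $2$ lies in $\G$ exactly when it meets $U$. Hence
\begin{equation}\label{eq:sizes}
|\F|=N_k+2,\qquad |\G|=2(M_\ell-1)-N_\ell.
\end{equation}

\subsection{The range of failure}

For $\ell\ge3$, the function $\sigma(q)\coloneqq1+q+\cdots+q^{\ell-1}$ is
strictly increasing on $[0,1]$, and $\sigma(1/2)<2<\sigma(1)$. So there is a
unique $c_\ell>2$ with $\sigma(1-1/c_\ell)=2$.

\begin{theorem}[{\cite[Theorem 2.2]{Bu}}]\label{thm:counter}
Let $\ell\ge3$ and $0<\epsilon<c_\ell-2$. If $k$ is large enough in terms of
$\ell$ and $\epsilon$, and $2k+1\le n\le(c_\ell-\epsilon)k$, then the pair of
Subsection~\ref{sec:construction} satisfies $|\F||\G|>M_kM_\ell$.
\end{theorem}

\begin{proof}
Put $c=c_\ell-\epsilon$ and $q=1-\frac{k-2}{ck}$. For $k-2\le m\le n$ we have
$\binom{m-1}{k-2}=\bigl(1-\frac{k-2}{m}\bigr)\binom{m}{k-2}\le q\binom{m}{k-2}$.
Thus \eqref{eq:pascal} and \eqref{eq:sizes} give
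$M_k\le1+\sigma(q)N_k\le\sigma(q)|\F|$.

Counting the pairs $(v,G)$ with $v\in V$ and
$\{1,v\}\subset G\in\binom{[n]}{\ell}$ shows that $kN_\ell\le\ell M_\ell$. As
$N_\ell\ge2$, it follows that
$|\G|\ge2M_\ell-2N_\ell\ge2(1-\ell/k)M_\ell$. Therefore
\[
\frac{|\F||\G|}{M_kM_\ell}\ge\frac{2(1-\ell/k)}{\sigma(q)}.
\]
The right-hand side does not depend on $n$, and as $k\to\infty$ it tends to
$2/\sigma(1-1/c)>1$.
\end{proof}

\section{Conjecture \ref{conj} holds for large $n$}\label{sec:large}

Since $100\ell k^2\ge20k\ell$, the next statement contains
\cite[Theorem 3.1]{Bu}.

\begin{theorem}\label{thm:main}
Let $k,\ell\ge3$ be distinct and let $n\ge20k\ell$. If
$\F\subset\binom{[n]}{k}$ and $\G\subset\binom{[n]}{\ell}$ are non-trivial and
cross-intersecting, then
\[
|\F||\G|\le M_kM_\ell.
\]
Equality holds if and only if, after a permutation of $[n]$, we have
$\F=\HH_k(X,Y)$ and $\G=\HH_\ell(Y,X)$ for some $X\in\binom{[2,n]}{k}$ and
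$Y\in\binom{[2,n]}{\ell}$ with $X\cap Y\ne\emptyset$.
\end{theorem}

\subsection{Two auxiliary lemmas}

We keep the hypotheses of Theorem~\ref{thm:main}. They do not specify which of
$k$ and $\ell$ is larger, so every statement below remains true when $(\F,k)$
and $(\G,\ell)$ are interchanged. Set
\[
f\coloneqq\frac{|\F|}{M_k},\qquad g\coloneqq\frac{|\G|}{M_\ell},\qquad
L_k\coloneqq\binom{n-2\ell-1}{k-2}.
\]
Pascal's identity gives
$N_k-L_k\le2\ell\binom{n-3}{k-3}\le\frac{2k\ell}{n}N_k\le\frac1{10}N_k$. Each of
the $\ell$ binomial coefficients in \eqref{eq:pascal} lies between $L_k$ and
$N_k$, and the last one is smaller than $N_k$. Hence
\begin{equation}\label{eq:chain}
\tfrac9{10}M_k\le\tfrac9{10}\ell N_k\le\ell L_k\le M_k.
\end{equation}

The \emph{covering number} $\tau(\F)$ is the least size of a set meeting every
member of $\F$.

\begin{lemma}\label{lem:cover}
If $fg\ge1$, then $\tau(\F)=\tau(\G)=2$.
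\end{lemma}

\begin{proof}
Let $s=\tau(\F)$ and $t=\tau(\G)$. The families are non-trivial and
cross-intersecting, so $2\le s\le\ell$ and $2\le t\le k$. Let $D_i$ be the
largest number of members of $\F$ that contain a common $i$-set. Then
$|\F|\le sD_1$ and $D_t\le\binom{n-t}{k-t}\le(k/n)^{t-2}N_k$.

A set $S$ of size $i<t$ is disjoint from some $G\in\G$, and every member of $\F$
containing $S$ also contains one of the $\ell$ elements of $G$. Thus
$D_i\le\ell D_{i+1}$ for $i<t$. By \eqref{eq:chain},
\[
|\F|\le s\,(k\ell/n)^{t-2}\,\ell N_k\le\tfrac{10}{9}\,s\,20^{2-t}M_k.
\]
Multiplying by the corresponding bound for $\G$, we get
$fg\le\frac{100}{81}\,(s\,20^{2-s})(t\,20^{2-t})$. If $s\ge3$ or $t\ge3$, this
is at most $\frac{100}{81}\cdot\frac3{20}\cdot2<1$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $x\in[n]$ lie in exactly $d$ members of $\F$. Put
\[
A\coloneqq\bigcap_{F\in\F,\ x\notin F}F,\qquad
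B\coloneqq\bigcap_{G\in\G,\ x\notin G}G,\qquad
\alpha\coloneqq1-\frac{|A|}{k},\qquad
\beta\coloneqq1-\frac{|B|}{\ell}.
\]
Then $\alpha,\beta\ge0$, and the following hold.
\begin{enumerate}
\item[\rm(i)] $d+1\le\bigl(1-\frac9{10}\beta\bigr)M_k$.
\item[\rm(ii)] If $|A|\ge2$, then $f\le1-\frac9{10}\beta+\frac56\alpha$.
\item[\rm(iii)] If $|B|\ge2$, then $g\le1-\frac9{10}\alpha+\frac56\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both families have a member avoiding $x$, so $|A|\le k$ and $|B|\le\ell$.

(i) Fix $Y\in\G$ with $x\notin Y$. The members of $\F$ through $x$ are among the
$M_k-1$ sets of size $k$ that contain $x$ and meet $Y$. For each of the
$\beta\ell$ elements $y\in Y\setminus B$, some $G_y\in\G$ avoids both $x$ and
$y$. There are at least $L_k$ ways to extend $\{x,y\}$ to a $k$-set using
elements outside $\{x\}\cup Y\cup G_y$. The resulting sets miss $G_y$, so they
are not in $\F$. They meet $Y$ exactly in $y$, so different elements $y$ give
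different sets. Hence $d\le M_k-1-\beta\ell L_k$, and (i) follows from
\eqref{eq:chain}.

(ii) The members of $\F$ avoiding $x$ all contain $A$. So there are at most
$u_j\coloneqq\binom{n-k+j}{j}$ of them, where $j=k-|A|=\alpha k\le k-2$. The
sequence $u_0,u_1,\ldots$ is convex, since its differences
$u_i-u_{i-1}=\binom{n-k-1+i}{n-k-1}$ increase with $i$. As $u_0=1$ and
$u_{k-2}=N_k$, we obtain
\[
|\F|-d-1\le u_j-1\le\frac{\alpha k}{k-2}\,N_k
\le\frac34\,\alpha\ell N_k\le\frac56\,\alpha M_k.
\]
The third inequality holds because either $k\ge4$ and $\ell\ge3$, or $k=3$ and
$\ell\ge4$. The fourth comes from \eqref{eq:chain}. Adding (i) proves (ii).

(iii) This is (ii) with the two families interchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The pairs $(\HH_k(X,Y),\HH_\ell(Y,X))$ have $f=g=1$. It therefore suffices to
show that every pair with $fg\ge1$ has this form, up to a permutation of $[n]$.

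By symmetry we may assume that $f\ge1$. By Lemma~\ref{lem:cover}, some element
lies in at least half of the members of $\F$. Relabel it as $1$ and apply
Lemma~\ref{lem:linear} with $x=1$. Part (i) gives
\begin{equation}\label{eq:half}
\tfrac12f\le1-\tfrac9{10}\beta.
\end{equation}
Since $f\ge1$, we have $\beta\le\frac59$, and so $|B|\ge\frac49\ell>1$. Part
(iii) now gives
\begin{equation}\label{eq:g}
g\le1-\tfrac9{10}\alpha+\tfrac56\beta.
\end{equation}
Adding \eqref{eq:half} to \eqref{eq:g} and using the AM--GM inequality, we find
\[
\tfrac75<\sqrt{2fg}\le\tfrac12f+g\le2-\tfrac9{10}\alpha.
\]
Hence $\alpha<\frac23$, and so $|A|>k/3\ge1$. Thus part (ii) applies as well,
and adding it to \eqref{eq:g} yields
\[
2\le2\sqrt{fg}\le f+g\le2-\tfrac1{15}(\alpha+\beta).
\]
Consequently $\alpha=\beta=0$, that is, $|A|=k$ and $|B|=\ell$.

It follows that $A$ is the only member of $\F$ avoiding $1$, and $B$ is the only
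member of $\G$ avoiding $1$. By cross-intersection, $A\cap B\ne\emptyset$,
$\F\subset\HH_k(A,B)$ and $\G\subset\HH_\ell(B,A)$. Since $fg\ge1$, both
inclusions are equalities.
\end{proof}

\end{document}
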